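\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pte}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Surv}{\mathrm{Ext}^c}
\DeclareMathOperator{\Var}{Var}

\title{Kimmel's branching model: almost sure limits and oscillations of the proportions of contaminated cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
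\maketitle

\begin{abstract}
We study Kimmel's model of parasites in dividing cells when the parasite population is supercritical. If the number of parasites along a random cell line is strongly or intermediate subcritical, the proportions of contaminated cells with a given number of parasites converge almost surely to the Yaglom distribution. Finite means are the only moment assumption. In the weakly subcritical domain, under an $L\log^2L$ condition, the proportions almost surely fail to converge and follow a random almost periodic sequence. For all values of the means, we give a necessary and sufficient condition for the number of contaminated cells to be of the order of its expectation. This proves a conjecture of Bansaye up to bounded factors, and we show that these factors need not converge.
\end{abstract}

\section{Introduction}

Kimmel's branching model, in the discrete form studied by Bansaye \cite{B}, describes parasites which multiply inside dividing cells. The cells of generation $n$ are the words of $\G_n=\{0,1\}^n$, and the cell $\bi$ contains $Z_\bi$ parasites. Independently of the others, each of these parasites sends $Z^{(0)}$ children to the cell $\bi0$ and $Z^{(1)}$ children to the cell $\bi1$. The two numbers may be dependent. The root contains $x$ parasites under $\P_x$, and $\P=\P_1$. We put
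\begin{gather*}
f_a(s)=\E\bigl(s^{Z^{(a)}}\bigr),\qquad m_a=\E\bigl(Z^{(a)}\bigr),\qquad \xi=Z^{(0)}+Z^{(1)},\\
M=m_0+m_1,\qquad \Delta=m_0\log m_0+m_1\log m_1 .
\end{gather*}
The daughter cells are labelled so that $m_0\le m_1$. Our only standing assumptions are
\begin{equation}\label{standing}
0<m_0\le m_1<\infty,\qquad M>1,\qquad \P\bigl((Z^{(0)},Z^{(1)})=(1,1)\bigr)<1 .
\end{equation}

The total number of parasites $\cZ_n=\sum_{\bi\in\G_n}Z_\bi$ is a supercritical Bienaym\'e--Galton--Watson process (BGW). We write $\Surv$ for its survival event and $W=\lim\cZ_n/M^n$. The number $Z_n$ of parasites along a uniformly chosen cell line is a branching process in random environment (BPRE). The quantities of interest are
\[
\G_n^*=\{\bi\in\G_n:Z_\bi>0\},\qquad N_n=\#\G_n^*,\qquad F_k(n)=\frac{\#\{\bi\in\G_n:Z_\bi=k\}}{N_n}\quad(k\ge1).
\]
We write $u_n=\E(N_n)=2^n\P(Z_n>0)$ and divide the pairs $(m_0,m_1)$ into three domains:
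\[
D_-=\{\Delta\le0\}\setminus\{(1,1)\},\qquad D_w=\{\Delta>0,\ m_0m_1<1\},\qquad D_+=\{m_0m_1\ge1\}.
\]
The BPRE is strongly or intermediate subcritical in $D_-$, weakly subcritical in $D_w$, and critical or supercritical in $D_+$. In the notation of \cite{B}, $D_3=\{\Delta<0\}$ and $D_w$ is the interior of $D_4$.

The main theorem of \cite{B} assumes $\Delta<0$ and $\E(\xi^2)<\infty$. It states that, on $\Surv$, the proportions $F_k(n)$ converge in probability to the Yaglom distribution of the BPRE. Bansaye asks whether the convergence is almost sure and what happens in $D_4$. He conjectures that $N_n$ is asymptotically proportional to $u_n$ there \cite[Section 5.5]{B}.

Since then, Alsmeyer and Gr\"ottrup \cite{AG} have found the almost sure limit of $n^{-1}\log N_n$ in a more general model. Andr\'e and Duchamps \cite{AD} and Bansaye, Berah and Cloez \cite{BBC} have proved strong laws for branching processes with infinitely many types. They require a positive recurrent or ergodic mean semigroup and a condition of $L\log L$ type, which here corresponds to $\Delta<0$ and $\E(\xi\log^+\xi)<\infty$. The closest analogue of $D_w$ is branching Brownian motion with absorption. For that process, Louidor and Saglietti \cite{LS} proved that the empirical distribution does converge.

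Our first result needs nothing beyond \eqref{standing}.

\begin{Thm}\label{T1}
\textup{(i)} If $(m_0,m_1)\in D_-$, then $Z_n$ conditioned on $Z_n>0$ converges in law to a finite random variable $\Upsilon$, and
\[
\sum_{k\ge1}\bigl|F_k(n)-\P(\Upsilon=k)\bigr|\longrightarrow0\qquad\text{a.s.\ on }\Surv .
\]
The generating function of $\Upsilon$ is the only probability generating function $G$ such that $G(0)=0$ and $G\circ f_0+G\circ f_1=MG+2-M$.

\textup{(ii)} If $(m_0,m_1)\in D_+$, then $F_k(n)\to0$ a.s.\ on $\Surv$ for every $k\ge1$.
\end{Thm}

The existence of $\Upsilon$ was known under additional moment conditions \cite{GKV}, and without them when $f_0=f_1$ \cite{HSV}. The second result also needs only \eqref{standing}.

\begin{Thm}\label{T2}
\textup{(i)} If $\Delta\le0$, then $N_n/u_n\to W$ a.s.

\textup{(ii)} If $\Delta>0$, then $0<\liminf N_n/u_n\le\limsup N_n/u_n<\infty$ a.s.\ on $\Surv$. If moreover $m_0m_1\ge1$, then $N_n/u_n$ converges a.s.

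Thus $N_n$ is a.s.\ of the order of $u_n$ on $\Surv$ if and only if $\Delta>0$ or $\E(\xi\log^+\xi)<\infty$.
\end{Thm}

The case $m_0m_1>1$ is Theorem 3.1 of \cite{B}. It remains to describe $D_w$, where $m_0<1<m_1$. Put
\[
\psi(\beta)=m_0^\beta+m_1^\beta,\qquad \rho=\min_{[0,1]}\psi,\qquad \alpha=\log m_0,\qquad h=\log(m_1/m_0),
\]
and let $\A$ be the closure of $\alpha\Z$ in the circle $\mathbb R/h\Z$.

\begin{Thm}\label{T3}
Let $(m_0,m_1)\in D_w$ and $\E(\xi(\log^+\xi)^2)<\infty$. There are random continuous functions $\Xi$ and $\Xi_k$ on $\A$ such that, a.s.\ on $\Surv$, we have $\Xi>0$ and
\[
N_n=n^{-3/2}\rho^n\bigl(\Xi(n\alpha)+o(1)\bigr),\qquad F_k(n)=\frac{\Xi_k(n\alpha)}{\Xi(n\alpha)}+o(1).
\]
Almost surely on $\Surv$, there is a $k$ for which $F_k(n)$ does not converge. The sequence $(F_k(n))_{k\ge1}$ does not converge in probability either.
\end{Thm}

Under the moment assumption of \cite{B}, the proportions therefore converge to a probability distribution exactly when $(m_0,m_1)\in D_-$. The oscillations occur because, with two environments, the logarithm of the quenched mean of $Z_n$ lies in $n\alpha+h\Z$. In $D_w$, most ancestors of a typical contaminated cell contain many parasites, so this lattice is not blurred by the noise. The limit theorems of \cite{ABKV} for weakly subcritical BPRE assume a nonlattice walk and do not apply here.

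Finally, the bounds in Theorem \ref{T2}(ii) cannot be replaced by a limit, and the moment condition in Theorem \ref{T3} cannot be dropped.

\begin{Pte}\label{P4}
Let $(m_0,m_1)\in D_w$.

\textup{(i)} There is a bounded reproduction law with these means for which $N_n/u_n$ does not converge in probability.

\textup{(ii)} If $\log m_0/\log m_1$ is irrational, there is a reproduction law with these means for which $(F_k(n))_{k\ge1}$ converges a.s.\ on $\Surv$ to a deterministic probability distribution.
\end{Pte}

We do not know the exact tail condition which separates oscillation from convergence in $D_w$.

Section \ref{s2} contains the first moment estimates. In Section \ref{s3} we show that the empirical generating function of the cells obeys the same linear recursion as its mean, up to summable errors, as long as it is large. Where it is not large, it is determined by $\cZ_n$. This replaces the moment assumptions. The cases $\Delta\le0$, $\Delta>0$ and $D_w$ are treated in Sections \ref{s4}, \ref{s5} and \ref{s6}.

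\section{Preliminaries}\label{s2}

The letters $c$ and $C$ denote positive constants which may change from line to line. Let $g_a(t)=1-f_a(1-t)$ for $t\in[0,1]$. For a word $\bi=(i_1,\dots,i_n)$, put $g_\bi=g_{i_1}\circ\dots\circ g_{i_n}$ and $m_\bi=m_{i_1}\cdots m_{i_n}$.

Let $\cC$ be the set of nonzero, nondecreasing, concave functions on $[0,1]$ which vanish at $0$, and let $\cC_1$ be the set of Lipschitz functions in $\cC$. With $\kappa=\min_ag_a(1)>0$, we have for $\Psi\in\cC$
\begin{equation}\label{conc}
\kappa t\le g_a(t)\le m_at,\qquad \min(1,\lambda)\Psi(t)\le\Psi(\lambda t)\le\max(1,\lambda)\Psi(t).
\end{equation}
Since $\Psi\circ g_\bi\in\cC$, this bounds the effect of deleting a block $\bb$ from a word:
\begin{equation}\label{del}
\Psi(g_{\bi\bb\bj}(t))\le\max(1,m_\bb)\,\Psi(g_{\bi\bj}(t)).
\end{equation}
We will combine \eqref{del} with large deviation bounds, in the spirit of the ratio limit theorem of Kingman and Orey \cite{KO}.

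Define
\[
T\Psi=\Psi\circ g_0+\Psi\circ g_1,\qquad \Phi_n(t)=\sum_{\bi\in\G_n}\bigl(1-(1-t)^{Z_\bi}\bigr),\qquad \phi_n=\E(\Phi_n)=\sum_{\bi\in\G_n}g_\bi .
\]
Then $\Phi_n\in\cC_1$ on $\Surv$, $\Phi_n(1)=N_n$, $\Phi_n'(0)=\cZ_n$ and $\E(\Phi_{n+1}\mid\cF_n)=T\Phi_n$, where $(\cF_n)$ is the natural filtration. From \eqref{conc} and $u_{n+r}=\sum_{\bi\in\G_n}\phi_r(g_\bi(1))$ we get
\begin{equation}\label{subm}
\phi_{n+1}\le M\phi_n,\qquad u_ru_n\le u_{n+r}\le M^ru_n .
\end{equation}

\subsection{Results on the BGW process}\label{s21}

We use the Kesten--Stigum and Seneta--Heyde theorems \cite[Section I.10]{AN}. There are constants $c_n$ with $c_{n+1}/c_n\to M$ such that $\cZ_n/c_n\to W'$ a.s., where $0<W'<\infty$ on $\Surv$. If $\E(\xi\log^+\xi)<\infty$, we take $c_n=M^n$, and $W'=W$ has mean $1$. Otherwise $W=0$. In that case $\E(W')=\infty$, because $\E(W'\mid\cF_n)=M^{-n}\cZ_n\E(W')$.

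\begin{Lem}\label{linear}
Almost surely on $\Surv$, we have $\cZ_{n+1}/\cZ_n\to M$ and, for every $K>0$,
\[
\sup\Bigl\{\Bigl|\frac{\Phi_n(t)}{t\cZ_n}-1\Bigr|:\ 0<t\le1,\ \Phi_n(t)\le K\Bigr\}\longrightarrow0 .
\]
In particular $\Phi_n(t)\to\infty$ for each $t>0$.
\end{Lem}

\begin{proof}
The first claim follows from $\cZ_n\sim W'c_n$. List the parasites generation by generation and, within a generation, cell by cell. Their offspring vectors form a single i.i.d.\ sequence. A cell of $\G_n$ corresponds to an interval of indices below $\cZ_0+\dots+\cZ_n=O(\cZ_n)$. The strong law of large numbers thus gives $Z_{\bi a}=m_aZ_\bi+o(\cZ_n)$, uniformly in $\bi\in\G_n$. Hence $R_n=\max_{\bi\in\G_n}Z_\bi$ satisfies
\[
R_{n+1}/\cZ_{n+1}\le(m_1/M)\,R_n/\cZ_n+o(1),
\]
and so $R_n/\cZ_n\to0$. By concavity, $(\cZ_n/R_n)(1-e^{-tR_n})\le\Phi_n(t)\le t\cZ_n$. The condition $\Phi_n(t)\le K$ therefore forces $tR_n\to0$ uniformly, and the two bounds are then equivalent.
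\end{proof}

\subsection{Properties of the BPRE}

Let $\theta$ be the largest point of $[0,1]$ at which $\psi=\rho$. Then $\theta=1$ if and only if $\Delta\le0$, and $0<\theta<1$ exactly in $D_w$. We always have $\rho>1$, and $\rho>M^\theta$ when $\theta<1$. Under $\bP_\beta$, let the letters of $\bi$ be i.i.d.\ with probabilities $m_a^\beta/\psi(\beta)$. Then
\begin{equation}\label{tilt}
\sum_{\bi\in\G_n}\min(1,tm_\bi)=t^\beta\psi(\beta)^n\,\bE_\beta\min\bigl\{(tm_\bi)^{-\beta},(tm_\bi)^{1-\beta}\bigr\}.
\end{equation}
The last assertion of the next lemma is known \cite{Liu}.

\begin{Lem}\label{LD}
For every $\varepsilon>0$ there is $c>0$ such that, for all $n$ and $t$,
\[
ce^{-\varepsilon n}\sum_{\bi\in\G_n}\min(1,tm_\bi)\le\phi_n(t)\le\sum_{\bi\in\G_n}\min(1,tm_\bi).
\]
In particular $u_n=\rho^{n+o(n)}$.
\end{Lem}

\begin{proof}
The upper bound follows from \eqref{conc}. Choose $\delta\in(0,1]$ such that $g_a(s)\ge e^{-\varepsilon/2}m_as$ on $[0,\delta]$. Every word has a cyclic shift $\bi$ whose suffixes $\bj$ all satisfy $m_\bj\le\max(1,m_\bi)$: center the logarithms of the means and cut where their partial sums, read from the right, are maximal. For such a word, start from $t'=\min\{t,\delta/\max(1,m_\bi)\}$. All the successive arguments are at most $\delta$, so
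\[
g_\bi(t)\ge e^{-\varepsilon n/2}m_\bi t'\ge\delta e^{-\varepsilon n/2}\min(1,tm_\bi).
\]
These words form a fraction at least $1/n$ of each cyclic class, which gives the lower bound. For $t=1$ and $\beta=\theta$, the expectation in \eqref{tilt} is $e^{o(n)}$ by the law of large numbers.
\end{proof}

\begin{Lem}\label{count}
If $\Delta>0$ and $\theta<\beta<1$, there is $C$ such that, for all $n$ and $t\in(0,1]$,
\[
\#\{\bi\in\G_n:g_\bi(1)\ge t\}\le Ct^{-\beta}u_n .
\]
\end{Lem}

\begin{proof}
\textit{Step} 1. We show that $u_{n+r}\le C(\rho e^\varepsilon)^ru_n$ for all $n$ and $r$, where $C$ depends on $\varepsilon>0$. This is clear if $\theta=0$, since then $\rho=2$. If $\theta>0$, then $\log m_\bi$ is centered under $\bP_\theta$. For all large $q$, we have $e^{\varepsilon q/3}\ge4$, and the set
\[
\mathcal B=\{\bb\in\G_q:|\log m_\bb|\le\varepsilon q/3\}
\]
has $\bP_\theta$-probability at least $3/4$. Also $\#\mathcal B\le\rho^qe^{\varepsilon q/3}$.

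Cut $\lfloor n/q\rfloor$ consecutive blocks of length $q$ from each word of $\G_n$. The words with fewer than half of their blocks in $\mathcal B$ have exponentially small probability. Since $g_\bi(1)\le m_\bi^\theta=\rho^n\bP_\theta(\bi)$, they contribute $o(u_n)$ to $u_n$. In the other words, delete one block of $\mathcal B$ in all possible ways. By \eqref{del}, for large $n$,
\[
\tfrac14\lfloor n/q\rfloor u_n\le\lfloor n/q\rfloor\,\#\mathcal B\,e^{\varepsilon q/3}u_{n-q},\qquad\text{so}\qquad u_n\le(\rho e^\varepsilon)^qu_{n-q}.
\]
Iterating and using \eqref{subm} proves the claim.

\textit{Step} 2. Choose $\varepsilon$ with $\rho e^\varepsilon<\psi(\beta)$. Let $r=\lceil\log(1/t)/v\rceil$, where $v=\psi'(\beta)/\psi(\beta)>0$. Lemma \ref{LD}, \eqref{tilt} and the law of large numbers give $\phi_r(t)\ge t^\beta\psi(\beta)^re^{-o(r)}\ge ct^\beta(\rho e^\varepsilon)^r$. The number to be estimated is at most $u_{n+r}/\phi_r(t)$.
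\end{proof}

\subsection{Ratio limits}

We consider the sub-Markov kernel $Q\ell(t)=\sum_aw_a(t)\ell(\gamma_a(t))$ on $(0,1]$ in two situations:
\begin{itemize}
\item[(A)] $(m_0,m_1)\in D_-$, \ $\gamma_a=g_a$ \ and \ $w_a(t)=g_a(t)/(Mt)$;
\item[(B)] $m_0m_1=1$, $m_0<1$, \ $\gamma_a=g_a^{-1}$ \ and \ $w_a(t)=\frac12\one_{\{t\le g_a(1)\}}$.
\end{itemize}
Let $(X_r)$ be the corresponding killed chain, with law $\mathrm P_t$ when started at $t$. It has three properties in both situations. First, $ct\le\gamma_a(t)\le Ct$. Second, as $t\to0$, the first steps of $\log(X_r/t)$ converge in law to those of an unkilled random walk. This walk has nonpositive drift and is not constant, so its infimum is $-\infty$. Third, the probability of staying alive in $(\delta,1]$ for $r$ steps decays exponentially, because a long enough run of the letter $0$ ends the stay.

\begin{Lem}\label{liou}
\textup{(i)} For every $R>1$ there is a function $\eta_R$ with $\eta_R(0+)=0$ such that each nonincreasing $\ell\ge0$ with $Q\ell\le\ell$ satisfies $\ell(t)\ge(1-\eta_R(t))\ell(t/R)$.

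\textup{(ii)} Let $(\ell_j)_{j\in\Z}$ be finite, nonnegative, nonincreasing functions with $\ell_{j+1}=Q\ell_j\le\ell_j$. Then $\ell_j$ does not depend on $j$, and any two such sequences are proportional.
\end{Lem}

\begin{proof}
Let $\sigma_\delta$ be the hitting time of $(0,\delta]$, infinite if the chain is killed before. Optional stopping gives $\ell(t)\ge\mathrm P_t(\sigma_{t/R}<\infty)\ell(t/R)$. This probability tends to $1$ as $t\to0$ by the second property, which proves (i).

By (i), there is a function $\eta$ with $\eta(0+)=0$ such that, for all $j$ and $t\le\delta$,
\begin{equation}\label{slow}
\ell_{j+1}(t)\ge(w_0(t)+w_1(t))\,\ell_j(Ct)\ge(1-\eta(\delta))\,\ell_j(t).
\end{equation}
Hence $\ell_{-r}(\delta)\le(1-\eta(\delta'))^{-r}\ell_0(\delta')$ for all small $\delta'\le\delta$, and $\ell_{-r}(\delta)$ grows subexponentially in $r$. Iterate the equation up to time $\sigma_\delta\wedge r$ and let $r\to\infty$. The third property gives
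\begin{equation}\label{exit}
\ell_j(t)=\mathrm E_t\bigl(\ell_{j-\sigma_\delta}(X_{\sigma_\delta});\ \sigma_\delta<\infty\bigr).
\end{equation}
So $\ell_{j+1}\ge(1-\eta(\delta))\ell_j$ on the whole of $(0,1]$, by \eqref{slow}. Letting $\delta\to0$ shows that $\ell_j=\ell$ does not depend on $j$. For $t>\delta$ we have $X_{\sigma_\delta}\in[c\delta,\delta]$. Thus \eqref{exit} and (i) give $\ell(t)=(1+o(1))\ell(\delta)\mathrm P_t(\sigma_\delta<\infty)$ as $\delta\to0$. This determines $\ell$ up to a factor.
\end{proof}

\begin{Pte}\label{yag}
Let $(m_0,m_1)\in D_-$. The equation of Theorem \ref{T1}\textup{(i)} has a unique solution $G$. Suppose that $\Psi_n\in\cC$ satisfy, for each $t\in(0,1]$,
\[
\Psi_{n+1}(t)\sim T\Psi_n(t),\qquad \limsup_n\Psi_{n+1}(t)/\Psi_n(t)\le M .
\]
Then $\Psi_{n+1}(1)\sim M\Psi_n(1)$ and $\Psi_n(t)/\Psi_n(1)\to1-G(1-t)$. In particular, $Z_n$ conditioned on $Z_n>0$ converges to the law with generating function $G$.
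\end{Pte}

\begin{proof}
By \eqref{conc}, every subsequence has a further subsequence along which the limits
\[
\ell_j(t)=\lim\frac{\Psi_{n+j}(t)}{M^jt\,\Psi_n(1)}\qquad(j\in\Z,\ 0<t\le1)
\]
exist. They satisfy the assumptions of Lemma \ref{liou}(ii) in situation (A), and $\ell_0(1)=1$. So they all equal one function $\ell$, which depends only on $Q$. By Lemma \ref{liou}(i), $\ell$ is slowly varying at $0$, and hence $t\ell(t)\to0$.

By \eqref{subm}, this applies to $\Psi_n=\phi_n$. Therefore $\E(s^{Z_n}\mid Z_n>0)=1-\phi_n(1-s)/u_n$ converges to $G(s)=1-(1-s)\ell(1-s)$. As $G(1-)=1$, this is a probability generating function. The equation for $G$ is equivalent to $Q\ell=\ell$ and $\ell(1)=1$, so its solution is unique.
\end{proof}

The next statement is a form of the separation of descendances used in \cite{B}.

\begin{Cor}\label{sep}
If $\Delta\le0$, then $\sum_{\bi\in\G_n}g_\bi(1)\one_{\{g_\bi(1)\ge\delta\}}=o(u_n)$ for every $\delta>0$. If $m_1\le1$, the number of words with $g_\bi(1)\ge\delta$ is at most polynomial in $n$.
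\end{Cor}

\begin{proof}
If $m_1\le1$, then $g_a(s)\le s$ for both letters. By \eqref{standing}, one letter satisfies $g_a(s)\le(1-c)s$ on $[\delta,1]$. It occurs a bounded number of times in the words considered, while $u_n$ grows exponentially. If $m_1>1$, then $g_1$ is strictly concave, so $Ms-g_0(s)-g_1(s)\ge cs$ on $[\delta,1]$. The sum is then at most $C(Mu_n-u_{n+1})$, which is $o(u_n)$ by Proposition \ref{yag}.
\end{proof}

\begin{Pte}\label{crit}
If $m_0m_1=1$ and $m_0<1$, then $u_{n+1}\sim2u_n$, and $T^n\Psi(1)/u_n$ converges for every $\Psi\in\cC_1$.
\end{Pte}

\begin{proof}
Let $L_n(t)=2^{-n}\#\{\bi\in\G_n:g_\bi(1)\ge t\}$, so that $T^n\Psi(1)=2^n\int_0^1\Psi'L_n$. In situation (B), we have $L_0=1$ and $L_{n+1}=QL_n\le L_n$. Fix $\delta$ so small that $g_1(\delta)\ge\delta$ and $\eta_4\le1/2$ on $(0,\delta]$. Then $L_{n+1}(\delta)\ge L_n(\delta)/2>0$, and Lemma \ref{liou}(i) gives $L_n(t)\le Ct^{-1/2}L_n(\delta)$. By Helly's theorem and Lemma \ref{liou}(ii), $L_{n+j}/L_n(\delta)$ converges pointwise to a nonzero limit which does not depend on $j$. We conclude by dominated convergence.
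\end{proof}

\section{Control of the fluctuations}\label{s3}

We now compare $\Phi_{n+1}$ with $T\Phi_n$, uniformly in $t$. The variance at scale $t$ will carry a factor
\[
\chi(t)=t^{-1}\E\bigl(\min(1,t\xi)^2\bigr)\le M .
\]
This factor is summable over dyadic scales as soon as the mean is finite. Indeed, separating the terms with $2^y\le\xi$ from the others gives
\begin{equation}\label{chi}
\sum_{y\ge0}\chi(2^{-y})\le4M .
\end{equation}

\begin{Lem}\label{noise}
There are constants $K_0$ and $C$ such that a.s., for all large $n$ and all $t$ with $\Phi_n(t)\ge K_0$,
\[
|\Phi_{n+1}(t)-T\Phi_n(t)|\le C\Phi_n(t)^{3/4}\qquad\text{and}\qquad\kappa\Phi_n(t)\le\Phi_{n+1}(t)\le C\Phi_n(t).
\]
\end{Lem}

\begin{proof}
\textit{Step} 1. Let $U=(1-t)^{Z^{(a)}}$ and $g=g_a(t)$. Then $\E(U^2)\le\E(U)=1-g$ and $\Var U\le t\chi(t)$. The product of $x$ independent copies of $U$ has variance
\[
\E(U^2)^x-\E(U)^{2x}\le x(1-g)^{x-1}\Var U\le\kappa^{-1}\chi(t)\bigl(1-(1-g)^x\bigr).
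\]
Distinct cells reproduce independently, so
\begin{equation}\label{var}
\Var(\Phi_{n+1}(t)\mid\cF_n)\le2\kappa^{-1}\chi(t)\,T\Phi_n(t)\le C\chi(t)\Phi_n(t).
\end{equation}

\textit{Step} 2. We prove that, for $K_0$ large,
\begin{equation}\label{green}
\sup_{0<t\le1}\E\sum_{n\ge0}\Phi_n(t)^{-1/4}\one_{\{\Phi_n(t)\ge K_0\}}<\infty .
\end{equation}
We have $\min(1,m_0)+\min(1,m_1)>1$. By \eqref{conc}, there are therefore $t_0>0$ and $\lambda>1$ such that $T\Psi(t)\ge\lambda^2\Psi(t)$ for all $t\le t_0$ and $\Psi\in\cC$. Fix $t\le t_0$ and put $V_n=\max(\Phi_n(t),K)^{-1/4}$. On $\{\Phi_n(t)<K\}$ we have $V_{n+1}\le V_n$. On $\{\Phi_n(t)\ge K\}$, the event $\Phi_{n+1}(t)<\lambda\Phi_n(t)$ has conditional probability at most $C/\Phi_n(t)$, by \eqref{var}. Hence, for $K$ large,
\[
\E(V_{n+1}\mid\cF_n)\le(\lambda^{-1/4}+C/K)V_n\le(1-c)V_n .
\]
Summing over $n$ proves \eqref{green} for $t\le t_0$, with threshold $K$. For $t>t_0$, use $\Phi_n(t_0)\le\Phi_n(t)\le\Phi_n(t_0)/t_0$ and take $K_0=K/t_0$.

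\textit{Step} 3. Let $n,y\ge0$ be integers and suppose that $\Phi:=\Phi_n(2^{-y})\ge K_0$. Divide $[2^{-y-1},2^{-y}]$ into $\lceil\Phi^{1/4}\rceil$ equal parts. Call $(n,y)$ bad if $|\Phi_{n+1}-T\Phi_n|>\Phi^{3/4}$ at an endpoint of one of the parts. By \eqref{var} and Chebyshev's inequality, this has conditional probability at most $C\chi(2^{-y})\Phi^{-1/4}$. By \eqref{chi} and \eqref{green}, the expected number of bad pairs is finite.

On each part, $T\Phi_n$ varies by at most $C\Phi^{3/4}$, by \eqref{conc}, and $\Phi_{n+1}$ is monotone. This gives the first inequality. The second follows, after increasing $K_0$, from $2\kappa\Phi_n\le T\Phi_n\le C\Phi_n$.
\end{proof}

An \emph{expansion} of a point $(n,t)$ is a finite binary tree with root $(n,t)$, in which each inner point $(l,s)$ has the two children $(l-1,g_0(s))$ and $(l-1,g_1(s))$. If $\Psi_{l+1}=T\Psi_l$ for all $l$, then $\Psi_n(t)=\sum_{\rm leaves}\Psi_l(s)$. The same is nearly true for $\Phi$, whatever the depth of the tree.

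\begin{Pte}\label{expand}
There is a constant $K_1$ and, a.s.\ on $\Surv$, an integer $j_0$ with the following property. Let $K\ge K_1$, and consider an expansion whose inner points $(l,s)$ all satisfy $l>j_0$ and $\Phi_l(s)>K$. Then
\[
\Phi_n(t)=\bigl(1+O(K^{-1/4})\bigr)\sum_{\rm leaves}\Phi_l(s),
\]
with a deterministic implied constant. Every leaf other than the root satisfies $\Phi_l(s)\ge cK$.
\end{Pte}

\begin{proof}
By Lemma \ref{linear}, for large $l$, the inequality $\Phi_{l-1}(s)<K_0$ implies $\Phi_l(s)\le s\cZ_l\le3MK_0$. So if $K_1\ge3MK_0$, Lemma \ref{noise} applies at each inner point and gives
\[
\Phi_l(s)=\bigl(1+O(\Phi_l(s)^{-1/4})\bigr)\bigl(\Phi_{l-1}(g_0(s))+\Phi_{l-1}(g_1(s))\bigr).
\]
The two terms on the right have bounded ratio, by \eqref{conc}. For $K_1$ large, each of them thus lies between $c\Phi_l(s)$ and $(1-c)\Phi_l(s)$. Along a branch, the values at the inner points decrease geometrically and remain above $K$. The product of the error factors along the branch is therefore $1+O(K^{-1/4})$.
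\end{proof}

For $j\ge j_0$, the \emph{$(j,K)$-expansion} of $(n,t)$ is the one in which $(l,s)$ is inner exactly when $l>j$ and $\Phi_l(s)>K$. Its root is inner for large $n$. We call a leaf \emph{early} if $l=j$ and \emph{late} if $l>j$. By Lemma \ref{linear}, the late leaves satisfy, for fixed $K$ and as $j\to\infty$,
\begin{equation}\label{late}
\Phi_l(s)=(1+o(1))\,s\cZ_l\quad\text{uniformly},\qquad cK\le s\cZ_l\le2K .
\end{equation}
The first assertion below is due to Alsmeyer and Gr\"ottrup \cite{AG}.

\begin{Cor}\label{window}
Almost surely on $\Surv$, we have $N_n=\rho^{n+o(n)}$. Moreover, if $r=\lfloor\delta_0n\rfloor$ with $\delta_0>0$ small enough, then for each $t>0$,
\[
\Phi_{n+1}(t)\sim T\Phi_n(t),\qquad \Phi_n(t)\sim T^r\Phi_{n-r}(t),\qquad \Phi_{n+1}(t)\sim T^{r+1}\Phi_{n-r}(t).
\]
\end{Cor}

\begin{proof}
The upper bound on $N_n$ follows from Lemma \ref{LD} and the Borel--Cantelli lemma. For the lower bound, fix $K$ and a large $j$, and consider the $(j,K)$-expansion of $(n,1)$. We have $\phi_l(s)\le sM^l$ and $\cZ_l=M^{l+o(l)}$, while $\Phi_j(s)\ge s$. With \eqref{late}, this gives $\Phi_l(s)\ge e^{-o(n)}\phi_l(s)$ uniformly over the leaves. Hence $N_n\ge e^{-o(n)}u_n$.

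For the three equivalences, apply Proposition \ref{expand} to the complete trees of depths $1$, $r$ and $r+1$. Their inner points satisfy $\Phi_l(s)\ge sN_l\ge t\kappa^r\rho^{n-r-o(n)}$, which tends to infinity if $\delta_0$ is small.
\end{proof}

\section{Proofs in the case $\Delta\le0$}\label{s4}

We work on $\Surv$, outside a null set.

\subsection{Proof of Theorem \ref{T1}(i)}

The generating function of $(F_k(n))_{k\ge1}$ is $1-\Phi_n(1-s)/N_n$. By Proposition \ref{yag}, Corollary \ref{window} and Scheff\'e's lemma, it is enough to prove that, for each $t>0$,
\begin{equation}\label{goal}
\limsup_n\Phi_{n+1}(t)/\Phi_n(t)\le M .
\end{equation}

\textit{Case $m_1<1$.} Fix $\varepsilon>0$, then a large $K$, then a large $j$. A point $(j+1,s)$ of the $(j,K)$-expansion of $(n,t)$ satisfies $\Phi_{j+1}(s)\le\cZ_{j+1}m_1^{n-j-1}$. So all the leaves are late when $n$ is large. Adding $1$ to every time gives an expansion of $(n+1,t)$. Its inner values exceed $\kappa K$, by Lemma \ref{noise}. At the leaves, \eqref{late} gives
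\[
\Phi_{l+1}(s)\le s\cZ_{l+1}\le(M+\varepsilon)\Phi_l(s).
\]
Applying Proposition \ref{expand} to both trees yields $\Phi_{n+1}(t)\le(1+O(K^{-1/4}))(M+\varepsilon)\Phi_n(t)$, and \eqref{goal} follows.

\textit{Case $m_1\ge1$.} Let $r=\lfloor\delta_0n\rfloor$ and $\Psi=\Phi_{n-r}$. Let $J(\bi)$ be the number of letters $1$ in $\bi$. Deleting one such letter in all possible ways, we get from \eqref{del}
\[
\sum_{\bi\in\G_{r+1}}J(\bi)\Psi(g_\bi(t))\le(r+1)\,m_1\,T^r\Psi(t).
\]
Put $p=m_1/M-\varepsilon$. Since $\Psi(g_\bi(t))\le\cZ_{n-r}m_\bi$, the words with $J(\bi)<p(r+1)$ contribute to $T^{r+1}\Psi(t)$ at most
\[
\cZ_{n-r}M^{r+1}\,\bP_1\bigl(J<p(r+1)\bigr)\le M^{n+o(n)}e^{-cr}.
\]
As $\rho=M$, this is $o(\Phi_{n+1}(t))$. Corollary \ref{window} now gives $p\,\Phi_{n+1}(t)\le(m_1+o(1))\Phi_n(t)$. Letting $\varepsilon\to0$ proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{T2}(i)}

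Let $s_l=O(1/c_l)$ be a deterministic positive sequence. By Lemma \ref{linear}, $\Phi_l(s_l)/(s_lc_l)\to W'$ a.s. It follows that
\begin{equation}\label{fatou}
\phi_l(s_l)/(s_lc_l)\longrightarrow\E(W')\in\{1,\infty\}.
\end{equation}
Indeed, Fatou's lemma gives the lower bound, and when $\E(W')=1$ the upper bound is $\phi_l(s)\le sM^l$. The sequence $(s_l)$ being arbitrary, \eqref{fatou} is uniform in $s_l\le C/c_l$ for each $C$.

Consider the $(j,K)$-expansion of $(n,1)$. We have
\[
N_n=\bigl(1+O(K^{-1/4})\bigr)\sum_{\rm leaves}\Phi_l(s),\qquad u_n=\sum_{\rm leaves}\phi_l(s).
\]
By \eqref{late} and \eqref{fatou}, the ratio $\Phi_l(s)/\phi_l(s)$ tends to $W'/\E(W')=W$ as $j\to\infty$, uniformly over the late leaves. An early leaf has $s=g_\bi(1)\ge cK/\cZ_j$ for some $\bi\in\G_{n-j}$, and $\Phi_j(s)+\phi_j(s)\le(\cZ_j+M^j)s$. For fixed $j$, Corollary \ref{sep} shows that the early leaves contribute $o(u_n)$ to both sums. Letting $n$, then $j$, then $K$ tend to infinity gives $N_n/u_n\to W$. Outside $\Surv$ the statement is trivial. \qed

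\section{Proofs in the case $\Delta>0$}\label{s5}

\subsection{Estimation of $N_n$}

In this case it is the late leaves which are negligible.

\begin{Pte}\label{dec}
If $\Delta>0$, then a.s.\ on $\Surv$, for every $t\in(0,1]$,
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\Bigl|\frac{\Phi_n(t)}{T^{n-j}\Phi_j(t)}-1\Bigr|=0 .
\]
\end{Pte}

\begin{proof}
Choose $\beta\in(\theta,1)$ and $\varepsilon>0$ such that $M^\beta e^{3\varepsilon}<\rho$. Fix a large $K$, take $j$ large and consider the $(j,K)$-expansion of $(n,t)$. We compare $\sum_{\rm leaves}\Phi_l(s)$ with
\[
\sum_{\rm leaves}T^{l-j}\Phi_j(s)=T^{n-j}\Phi_j(t).
\]
The early leaves give the same terms in both sums. By \eqref{late}, a late leaf satisfies $s\ge1/\cZ_l$ and
\[
\Phi_l(s)+T^{l-j}\Phi_j(s)\le K+s\cZ_jM^{l-j}\le3Ke^{\varepsilon l}.
\]
By Lemma \ref{count}, the number of late leaves at time $l$ is at most $C\cZ_l^\beta u_{n-l}\le CM^{\beta l}e^{\varepsilon l}u_{n-l}$. On the other hand, \eqref{conc}, \eqref{subm}, Lemma \ref{LD} and Corollary \ref{window} give
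\[
T^{n-j}\Phi_j(t)\ge tN_ju_{l-j}u_{n-l}\ge ct\rho^le^{-\varepsilon l}u_{n-l}.
\]
The relative difference of the two sums is thus at most $CKt^{-1}\sum_{l>j}(M^\beta e^{3\varepsilon}/\rho)^l$. Apply Proposition \ref{expand}, and let $j$ and then $K$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(ii)}]
On $\Surv$ we have $u_{n-j}\le T^{n-j}\Phi_j(1)\le\cZ_ju_{n-j}$. The two bounds follow from \eqref{subm} and Proposition \ref{dec}, applied with one large $j$.

If $m_0m_1=1$, then $T^{n-j}\Phi_j(1)/u_n$ converges for each $j$, by Proposition \ref{crit}. Hence so does $N_n/u_n$. If $m_0m_1>1$, both $N_n/2^n$ and $u_n/2^n$ are nonincreasing. The second has a positive limit, because the BPRE survives with positive probability \cite{SW}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}

Suppose that $m_0m_1>1$. Each state $k\ge1$ is transient for the BPRE: either it leads to $0$, or the BPRE is nondecreasing and can increase. So $\sum_n2^{-n}N_nF_k(n)$ has finite mean $\sum_n\P(Z_n=k)$. Since $2^{-n}N_n$ has a positive limit on $\Surv$, we get $F_k(n)\to0$.

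Suppose that $m_0m_1=1$. By Corollary \ref{window},
\[
\frac{N_{n+1}}{N_n}=\frac{T\Phi_n(1)}{N_n}+o(1)=2-\sum_{k\ge1}F_k(n)\bigl(f_0(0)^k+f_1(0)^k\bigr)+o(1).
\]
By \eqref{standing}, $f_0(0)+f_1(0)>0$. So it suffices to show that $N_{n+1}/N_n\to2$. If $m_0<1$, this follows from Theorem \ref{T2}(ii) and $u_{n+1}\sim2u_n$.

There remains the boundary point $m_0=m_1=1$. Given $\varepsilon>0$, choose $\delta$ such that $T\Psi\ge(2-\varepsilon)\Psi$ on $[0,\delta]$ for all $\Psi\in\cC$. With $r=\lfloor\delta_0n\rfloor$, Corollary \ref{sep} gives
\[
T^{r+1}\Phi_{n-r}(1)\ge(2-\varepsilon)\bigl(T^r\Phi_{n-r}(1)-Cr^C2^{n-r}\bigr).
\]
As $N_n=2^{n+o(n)}$, Corollary \ref{window} yields $\liminf N_{n+1}/N_n\ge2-\varepsilon$. \qed

\section{Proofs in the case $(m_0,m_1)\in D_w$}\label{s6}

Here $0<\theta<1$. Under $\bP=\bP_\theta$, the sequence $S_n=\log(m_{i_1}\cdots m_{i_n})$ is a centered random walk, and $S_n\in n\alpha+h\Z$. In Sections \ref{s62} and \ref{s63} we assume $\E(\xi(\log^+\xi)^2)<\infty$.

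\subsection{Preliminaries}

For $y,z\ge0$, let $p_n(y,z)=\bP(y+S_n=z,\ \min_{l\le n}(y+S_l)\ge0)$. The following estimates are classical; see \cite{GX} for much finer ones. We include the argument because the lattice is shifted.

\begin{Lem}\label{rw}
\textup{(a)} $p_n(y,z)\le C(1+y)(1+z)n^{-3/2}$.

\textup{(b)} $\sum_n\sum_{z'\in[z,z+1]}p_n(y,z')\le C(1+\min(y,z))$.

\textup{(c)} There are $c_1,c_\pm>0$ and functions $V^\pm(z)\sim c_\pm z$ \textup{(}$z\to\infty$\textup{)} such that $n^{3/2}p_n(y,z)=c_1V^-(y)V^+(z)+o(1)$, uniformly for bounded $y,z$ with $z-y\in n\alpha+h\Z$.

The bounds \textup{(a)} and \textup{(b)} also hold for the walk $-S$.
\end{Lem}

\begin{proof}
For (a), cut the path into three parts. Apply the bound $\bP(\min_{l\le n}S_l\ge-y)\le C(1+y)n^{-1/2}$ of \cite{Koz} to the first part and to the reversed last part. Apply $\sup_z\bP(S_n=z)\le Cn^{-1/2}$ to the middle part.

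Put $p_n^+(z)=p_n(0,z)$, $p_n^-(z)=\bP(S_n=-z;\ S_1,\dots,S_n<0)$ and $V^\pm(z)=\sum_{n\ge0}\sum_{z'\le z}p_n^\pm(z')$. By duality, $V^\pm$ are the renewal functions of the ladder heights. They are therefore asymptotically linear, with bounded increments on unit intervals. Splitting the path at its first minimum gives
\begin{equation}\label{split}
p_n(y,z)=\sum_{l=0}^n\ \sum_{0\le v\le\min(y,z)}p_l^-(y-v)\,p_{n-l}^+(z-v),
\end{equation}
which implies (b).

Differentiating the Baxter identity \cite[Section XVIII.3]{Fe} gives
\[
np_n^+(z)=\sum_{l<n}\sum_{z'\le z}p_l^+(z')\,\bP(S_{n-l}=z-z'),
\]
and the same formula for $p^-$ with $-S$ and $z'<z$. By the de Moivre--Laplace theorem, $\sqrt n\,\bP(S_n=z)\to c_1$ uniformly on bounded lattice points. With (a), we obtain on such points $n^{3/2}p_n^+(z)=c_1V^+(z)+o(1)$ and $n^{3/2}p_n^-(z)=c_1V^-(z-)+o(1)$.

By (a), only bounded values of $l$ or of $n-l$ matter in \eqref{split}. They contribute $c_1n^{-3/2}$ times the $dV^-\otimes dV^+$-measure of the pairs $(y',z')\in[0,y]\times[0,z]$ with $y-y'\le z-z'$ and with $y-y'>z-z'$, respectively. This proves (c).
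\end{proof}

\subsection{Asymptotics of the mean}\label{s62}

For an integer $x\ge1$ and $t\in(0,1]$, put $\phi_n(x,t)=\E_x(\Phi_n(t))$ and
\begin{gather*}
A_n(x,t)=n^{3/2}\rho^{-n}\phi_n(x,t),\qquad U(x,t)=(xt)^\theta(1+\log x)(1+\log(1/t)),\\
\Pi(\varphi)=\sum_{w\in\varphi+h\Z}e^{-\theta w}\bigl(1-e^{-e^w}\bigr).
\end{gather*}
The function $\Pi$ is continuous, positive and $h$-periodic.

\begin{Pte}\label{mean}
We have $A_n(x,t)\le CU(x,t)$ and $A_n(x,t)=A(x,t;n\alpha)+o(1)$, where $A(x,t;\cdot)$ is continuous and positive on $\A$. There is $c_0>0$ such that, uniformly in $\varphi\in\A$,
\begin{equation}\label{far}
A(x,t;\varphi)/U(x,t)=c_0\Pi(\varphi+\log(xt))+o(1)\qquad(x\to\infty,\ t\to0).
\end{equation}
\end{Pte}

\begin{proof}
\textit{Step} 1. Let $\epsilon(s)=\max_a(1-g_a(s)/(m_as))$ for $s\le1$, and $\epsilon(s)=1$ for $s>1$. This function is nondecreasing and $\epsilon(s)\le C\E(\xi\min(1,s\xi))$. The moment assumption thus gives
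\begin{equation}\label{eps}
\sum_{v\ge0}(1+v)\,\epsilon(e^{L-v})<\infty\qquad\text{for every }L .
\end{equation}
Put $y=\log x$, $z=\log(1/t)$, $Y_l=y+S_l$, $\underline Y=\min_{l\le n}Y_l$ and $w=Y_n-z=\log(xtm_\bi)$. Then
\[
\rho^{-n}\phi_n(x,t)=(xt)^\theta\,\bE(e^{-\theta w}\pi_\bi),\qquad\text{where }\pi_\bi=1-(1-g_\bi(t))^x .
\]
We have $g_\bi(t)\le tm_\bi$ and $g_\bi(t)\le e^{S_l}$ for every $l\le n$. Moreover, the argument of $g_{i_l}$ in $g_\bi(t)$ is at most $te^{S_n-S_l}=e^{w-Y_l}$. Hence
\begin{equation}\label{sand}
\bigl(1-e^{-e^w}\bigr)\Bigl(1-\sum_{l=1}^n\epsilon(e^{w-Y_l})\Bigr)\le\pi_\bi\le\min\bigl\{1,\ e^w,\ e^{\underline Y},\ 1-e^{-e^w}+1/x\bigr\}.
\end{equation}
Let $d$ be the least nonnegative integer with $\underline Y\ge-d$. By \eqref{sand}, $e^{-\theta w}\pi_\bi\le Ce^{-c(|w|+d)}$. By Lemma \ref{rw}(a), a given value of $(w,d)$ has probability at most $Cn^{-3/2}(1+y+d)(1+z+d+|w|)$. So $A_n\le CU$, and the terms with $|w|+d>L$ contribute at most $Ce^{-cL}U$ to $A_n$.

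\textit{Step} 2. Let
\[
\eta(x,t)=\limsup_n\bigl|A_n(x,t)/U(x,t)-c_0\Pi(n\alpha+\log(xt))\bigr|,\qquad c_0=c_1c_-c_+ .
\]
This function is bounded. We show that it tends to $0$ as $x\to\infty$ and $t\to0$.

For the upper bound, restrict to $\{|w|\le L,\ \underline Y\ge-L\}$ by Step 1. Apply \eqref{sand} and Lemma \ref{rw}(c), noting that $w\in n\alpha+\log(xt)+h\Z$, and finally let $L\to\infty$. For the lower bound, do the same on $B=\{|w|\le L,\ \underline Y\ge0\}$. We must then control the sum in \eqref{sand}. The Markov property at time $l$ and Lemma \ref{rw}(a), (b) give
\[
\sum_{l\le n/2}\bE\bigl(\epsilon(e^{L-Y_l});B\bigr)\le C_Ln^{-3/2}(1+z)\sum_{v\ge0}(1+v)\,\epsilon(e^{L-v})\,(1+\min(y,v)).
\]
By \eqref{eps} and dominated convergence, the last sum is $o(y)$ as $y\to\infty$. By time reversal, the terms with $l>n/2$ contribute $n^{-3/2}(1+y)\,o(z)$. Both are negligible.

Since $\phi_n(x,t)\ge\phi_n(Kx,t/K)/K$ for every integer $K\ge1$, we also obtain $\liminf_nA_n(x,t)\ge cU(x,t)$ for all $x$ and $t$.

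\textit{Step} 3. Fix $(x,t)$ and define the measures
\[
\mu_r=\rho^{-r}\,\E_x\sum_{\bi\in\G_r^*}U(Z_\bi,1)\,\delta_{Z_\bi},\qquad\nu_r=\rho^{-r}\sum_{\bi\in\G_r}U(1,g_\bi(t))\,\delta_{g_\bi(t)} .
\]
The branching property gives
\begin{equation}\label{two}
\phi_{n+r}(x,t)=\E_x\sum_{\bi\in\G_r^*}\phi_n(Z_\bi,t)=\sum_{\bi\in\G_r}\phi_n(x,g_\bi(t)).
\end{equation}
By Fatou's lemma and the two bounds on $A_n/U$, the total masses of $\mu_r$ and $\nu_r$ are bounded in $r$. For each $K$, the masses $\mu_r([1,K])$ and $\nu_r([1/K,1])$ are $O(r^{-3/2})$, by Step 1. Using both identities in \eqref{two}, we get
\[
\limsup_n\Bigl|A_{n+2r}(x,t)-c_0\iint\Pi(n\alpha+\log(x't'))\,\mu_r(dx')\nu_r(dt')\Bigr|\le\iint\eta\,d\mu_r\,d\nu_r .
\]
The right-hand side tends to $0$ as $r\to\infty$. So $A_n(x,t)$ is approximated arbitrarily well, for large $n$, by continuous functions of $n\alpha$. Every tail of $(n\alpha)$ is dense in $\A$, so these functions converge uniformly on $\A$. Their limit is $A(x,t;\cdot)$. Its positivity and \eqref{far} follow from Step 2.
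\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{s63}

\textit{Step} 1. \textit{The asymptotic profile.} Put
\[
X_j(t;\varphi)=\rho^{-j}\sum_{\bi\in\G_j^*}A(Z_\bi,t;\varphi-j\alpha).
\]
By Proposition \ref{mean}, $n^{3/2}\rho^{-n}T^{n-j}\Phi_j(t)=X_j(t;n\alpha)+o(1)$. By Proposition \ref{dec}, a.s.\ on $\Surv$, the functions $\log X_j(t;\cdot)$ are therefore uniformly Cauchy on $\A$, for every $t$. So $X_j(t;\cdot)$ converges uniformly to a positive continuous function $X(t;\cdot)$, and
\begin{equation}\label{prof}
n^{3/2}\rho^{-n}\Phi_n(t)=X(t;n\alpha)+o(1).
\end{equation}
Take $\Xi=X(1;\cdot)$. Since $N_n-\Phi_n(1-s)=\sum_kN_nF_k(n)s^k$, the continuity theorem for generating functions shows that $n^{3/2}\rho^{-n}N_nF_k(n)$ has a limit $\Xi_k(\varphi)$ when $n\to\infty$ and $n\alpha\to\varphi$. This holds for every $\varphi$ in the compact set $\A$. Hence $\Xi_k$ is continuous and the stated asymptotics hold.

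\textit{Step} 2. \textit{A complex martingale.} By \eqref{two} and dominated convergence, $(X_j(t;\varphi))_j$ is a martingale under each $\P_x$. Choose $p\in(1,2]$ with $p\theta<1$. Then $\psi(p\theta)<\rho^p$, so there is $\beta>\theta$ with $p\beta<1$ and $\psi(p\beta)<\rho^p$. We have $A(x,t;\varphi)\le Cx^\beta$. The increments of the martingale are sums of conditionally independent centered terms, one for each cell. The inequalities of von Bahr--Esseen \cite{vBE} and Jensen give
\[
\E_x|X_{j+1}-X_j|^p\le C\rho^{-jp}\,\E_x\sum_{\bi\in\G_{j+1}}Z_\bi^{p\beta}\le Cx\bigl(\psi(p\beta)/\rho^p\bigr)^j .
\]
So the martingale converges in $L^p$.

Let $d\varphi$ be the Haar probability on $\A$ and $\omega=e^{2\pi i\alpha/h}$. As $-h<\alpha<0$, we have $\omega\ne1$. Put $H(0,t)=0$ and
\[
H(x,t)=\int_\A A(x,t;\varphi)e^{-2\pi i\varphi/h}d\varphi,\qquad V_j(t)=(\rho\omega)^{-j}\sum_{\bi\in\G_j}H(Z_\bi,t).
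\]
Then $V_j(t)=\int_\A X_j(t;\varphi)e^{-2\pi i\varphi/h}d\varphi$ is a martingale which converges a.s.\ and in $L^p$ to a limit $V(t)$. Let $V$ be the family of the $V(t)$ with $t\in(0,1]$ rational. Given $\cF_j$, the family $(\rho\omega)^jV$ is a sum of independent terms indexed by $\bi\in\G_j^*$, each distributed as $V$ under $\P_{Z_\bi}$.

\textit{Step} 3. \textit{$V$ is not a.s.\ constant under any $\P_x$.} Since $m_1>1$, cells with arbitrarily many parasites appear with positive probability. By the decomposition above, it is enough to treat large $x$. Suppose that $V$ is constant under $\P_x$ for arbitrarily large $x$. Then so is $V_1$. For these $x$, all rational $t$ and all possible contents $(x_0,x_1)$ of the two daughter cells,
\begin{equation}\label{rigid}
H(x_0,t)+H(x_1,t)=\rho\omega H(x,t).
\end{equation}
As $0<m_0<1$, the law of $(Z^{(0)},Z^{(1)})$ has atoms $(0,b)$ and $(a',b')$ with $a'\ge1$. Fix $\lambda\in(0,1)$. Let $\lfloor\lambda x\rfloor$ parasites use the second atom and let the others use the first. Then
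\[
x_0/x\to\lambda_0=\lambda a',\qquad x_1/x\to\lambda_1=(1-\lambda)b+\lambda b' .
\]
Given $v\in\mathbb R$, choose rational $t\to0$ such that $\log(xt)\to v$ modulo $h$. Dividing \eqref{rigid} by $U(x,t)$ and using \eqref{far}, we find
\[
\sum_{a:\lambda_a>0}\lambda_a^\theta\,\widehat\Pi(v+\log\lambda_a)=\rho\omega\widehat\Pi(v),\qquad\text{where }\widehat\Pi(v)=\int_\A\Pi(\varphi+v)e^{-2\pi i\varphi/h}d\varphi .
\]
With $\zeta=\theta+2\pi i/h$, we have
\begin{equation}\label{gamma}
\int_0^h\widehat\Pi(v)e^{-2\pi iv/h}dv=\int_{\mathbb R}e^{-\zeta w}\bigl(1-e^{-e^w}\bigr)dw=\frac{\Gamma(1-\zeta)}{\zeta}\ne0 .
\end{equation}
Taking this Fourier coefficient gives, with the convention $0^\zeta=0$,
\[
(\lambda a')^\zeta+\bigl((1-\lambda)b+\lambda b'\bigr)^\zeta=\rho\omega\qquad(0<\lambda<1).
\]
Let $\lambda\to0$. If $b=0$, the left-hand side tends to $0$. If $b>0$, its derivative is unbounded, because $\theta<1$. Both are impossible.

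\textit{Step} 4. \textit{Conclusion.} Let $B\subset\Surv$ be the event that every $F_k(n)$ converges. On $B$, the ratio $\Phi_n(t)/N_n$ has a positive limit $\Psi(t)$ for each $t>0$. By Corollary \ref{window}, $N_{n+1}/N_n\to T\Psi(1)$, and this limit must be $\rho$. Hence $\Phi_{n+1}(t)\sim\rho\Phi_n(t)$. By \eqref{prof}, $X(t;\cdot)$ is invariant under translation by $\alpha$, so it is constant. Thus $V=0$ on $B$.

Moreover $T\Psi(1)=\rho<2$, so some $F_k(n)$ has a positive limit on $B$. Every large generation $j$ then contains a cell with $k$ parasites. By Step 2, $\P(V=0\mid\cF_j)$ is at most the largest atom of $V$ under $\P_k$, which is less than $1$ by Step 3. But $\P(V=0\mid\cF_j)\to1$ a.s.\ on $\{V=0\}$. Therefore $\P(B)=0$.

Finally, if every $F_k(n)$ converged in probability on $\Surv$, every $\Xi_k/\Xi$ would be a.s.\ constant on $\A$. This would give $\P(B)=\P(\Surv)>0$. \qed

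\subsection{Proof of Proposition \ref{P4}(i)}

Fix an integer $d>m_1$. Consider the laws with the given means for which $Z^{(0)}$ and $Z^{(1)}$ are independent, each with support $\{0,\dots,d\}$. Suppose that $N_n/u_n$ converges in probability for all of them.

By \eqref{prof}, $X(1;\varphi)/A(1,1;\varphi)$ then does not depend on $\varphi$. Neither does its conditional expectation $X_j(1;\varphi)/A(1,1;\varphi)$. For $1\le x\le d^j$, with positive probability generation $j$ has a single contaminated cell, and it contains $x$ parasites. So $A(x,1;\varphi-j\alpha)/A(1,1;\varphi)$ is constant in $\varphi$. For $x=j=1$, integration shows that the constant is $1$, so $A(1,1;\cdot)$ is constant. Hence every $A(x,1;\cdot)$ is constant, and $H(x,1)=0$ for all $x$.

Fix one such law. For $\lambda<1$ close to $1$, the functions $g_a^\lambda(t)=g_a(\lambda t)/\lambda$ define another one, and $g_\bi^\lambda(1)=g_\bi(\lambda)/\lambda$. By equidistribution of $(n\alpha)$ in $\A$,
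\[
H(x,t)=\lim_{N\to\infty}\frac1N\sum_{n\le N}n^{3/2}(\rho\omega)^{-n}\sum_{\bi\in\G_n}\bigl(1-(1-g_\bi(t))^x\bigr).
\]
The polynomials $1-(1-s/\lambda)^x$, $x\ge1$, span the same space as the polynomials $1-(1-s)^x$. So the previous paragraph, applied to $g^\lambda$, gives $H(x,\lambda)=0$ for the fixed law, for all $x$ and all $\lambda$ close to $1$. The averages above are analytic and uniformly bounded in $|1-t|<1$. By Vitali's theorem, $H$ vanishes identically. This contradicts \eqref{far} and \eqref{gamma}. \qed

\subsection{Proof of Proposition \ref{P4}(ii)}

We build a law whose effective means change from one scale to the next, so that the periods allowed at different scales are incompatible.

For $\Psi\in\cC_1$, call \emph{limit solution} any subsequential pointwise limit $(\Psi_j)_{j\in\Z}$ of $(T^{n+j}\Psi/T^n\Psi(1))_{j\in\Z}$. It satisfies $\Psi_{j+1}=T\Psi_j$. By Proposition \ref{dec}, it is enough to find a law with a unique limit solution, and with $\Psi_0(0+)=0$.

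We use the following maximum principle. If $(\Psi_j)$ and $(\widetilde\Psi_j)$ solve this recursion in $\cC$, the ratio $\widetilde\Psi_j(s)/\Psi_j(s)$ is an average of its values at $(j-1,g_0(s))$ and $(j-1,g_1(s))$. The weights are bounded below, and $g_0(s)\le m_0s$. So if the ratio is bounded on $\Z\times[\delta,1]$, its values there are averages of its values at the points of first entrance into $\Z\times(0,\delta]$.

\textit{Step} 1. For each $\varepsilon>0$ and each $q$ larger than a threshold depending only on $\varepsilon$, $m_0$ and $m_1$, every limit solution satisfies
\begin{equation}\label{rate}
(\rho e^{-\varepsilon})^q\Psi_j\le\Psi_{j+q}\le(\rho e^{\varepsilon})^q\Psi_j .
\end{equation}
The upper bound is Step 1 of Lemma \ref{count}, with $\Psi(g_\bi(t))$ in place of $g_\bi(1)$.

For the lower bound, let $\mathcal B=\{\bb\in\G_q:m_\bb>1\}$. The central limit theorem under $\bP_\theta$ gives $\#\mathcal B=\rho^{q+o(q)}$. Choose $\delta$ such that $g_\bb(s)\ge s$ for all $s\le\delta$ and $\bb\in\mathcal B$. Suppose that more than $n/2$ suffixes $\bj$ of $\bi\in\G_n$ satisfy $g_\bj(t)>\delta$. Each of them begins with a bounded number of zeros. So, in $g_\bi(t)$, the strictly concave function $g_1$ is applied at least $cn$ times to an argument larger than $\delta/m_1$. This gives $g_\bi(t)\le e^{-cn}m_\bi$. Since $g_\bi\le g_\bi^\theta$, such words contribute $o(u_n)$ to $T^n\Psi(t)$. Into each other word we can insert any $\bb\in\mathcal B$, at $n/2$ places at least, without decreasing $g_\bi(t)$. For large $n$ we get $(n/4)\,\#\mathcal B\,T^n\Psi(t)\le(n+1)T^{n+q}\Psi(t)$, which proves \eqref{rate}.

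\textit{Step} 2. Let $1<\mu<m_1$ satisfy $m_0^{q-p}\mu^p=1$ for some integers $0<p<q$. Suppose that positive functions $(L_j)_{j\in\Z}$ on $(0,\infty)$ satisfy the bounds \eqref{rate} and $L_{j+1}(s)=L_j(m_0s)+L_j(\mu s)$. The array $b_{k,l}=L_{j-k-l}(m_0^k\mu^ls)$ satisfies $b_{k,l}=b_{k+1,l}+b_{k,l+1}$. By Hausdorff's moment theorem, $b_{k,l}=\int(1-z)^kz^l\,\nu(dz)$ for a measure $\nu$ on $[0,1]$. The Cauchy--Schwarz inequality gives $L_{j-q}(s)^2\le L_j(s)L_{j-2q}(s)$. A log-convex sequence on $\Z$ with the same exponential rate at both ends is geometric. Hence $L_{j+q}=\rho^qL_j$.

From now on $Z^{(0)}$ is a Bernoulli variable, so that $g_0(s)=m_0s$. For each $\eta>0$ there is $R$ with the following property. If $|g_1(s)/s-\mu|\le1/R$ on an interval $[\delta/R,\delta R]\subset(0,1]$, then every limit solution satisfies, for all $j$,
\begin{equation}\label{period}
\bigl|\log\bigl(\Psi_{j+q}/(\rho^q\Psi_j)\bigr)\bigr|\le\eta\qquad\text{on }[m_0\delta,1].
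\end{equation}
Indeed, if this failed on $[m_0\delta,\delta]$ for arbitrarily large $R$, then by \eqref{conc} the functions $\Psi_{j+r}(\delta\,\cdot)/\Psi_j(\delta)$ would have a limit point $(L_r)$ contradicting the previous paragraph. The maximum principle extends the bound to $[m_0\delta,1]$, since $g_1(\delta)>\delta$.

\textit{Step} 3. Choose $1<\mu_1<\mu_2<\cdots$ tending to $m_1$, such that $m_0^{q_k-p_k}\mu_k^{p_k}=1$ for integers $p_k$ and increasing primes $q_k$. Put $\mu_0=0$. Let $Z^{(1)}$ take the value $B_k$ with probability $(\mu_k-\mu_{k-1})/B_k$ for each $k\ge1$, and the value $0$ otherwise, where $m_1<B_1<B_2<\cdots$ are integers. Its mean is $m_1$.

If the ratios $B_{k+1}/B_k$ are large enough, Step 2 applies with $\mu=\mu_k$, $\delta=(B_kB_{k+1})^{-1/2}$ and $\eta=1/(kq_{k+1})$. Write $1=rq_k-r'q_{k+1}$ with $0\le r\le q_{k+1}$ and $0\le r'\le q_k$. Then \eqref{period} gives $|\log(\Psi_{j+1}(s)/(\rho\Psi_j(s)))|\le2/k$, for each fixed $s$ and all large $k$. So $\Psi_j=\rho^j\Psi_0$ and $T\Psi_0=\rho\Psi_0$.

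Let $L$ be a limit point of $\Psi_0(\delta\,\cdot)/\Psi_0(\delta)$ as $\delta\to0$. Then $\rho L(s)=L(m_0s)+L(m_1s)$, so $v\mapsto e^{-\theta v}L(e^v)$ is a positive continuous harmonic function of the walk $S$. This walk is recurrent, and it is nonarithmetic because $\log m_0/\log m_1$ is irrational. Hence $L(s)=s^\theta$. Thus $\Psi_0$ is regularly varying at $0$ with index $\theta$, and $\Psi_0(0+)=0$. For two limit solutions, the ratio $\widetilde\Psi_0/\Psi_0$ is therefore constant on $[\kappa\delta,\delta]$ up to a factor $1+o(1)$ as $\delta\to0$. By the maximum principle it is constant on $(0,1]$, and it equals $1$ at $s=1$. \qed

\end{document}
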